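\documentclass{siamltex}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}[section]
\newtheorem{Algorithm}{Algorithm}
\newenvironment{algorithm}{\begin{Algorithm} \rm}{\end{Algorithm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}

\title{A Polynomial-Time Approximation Scheme for Minimizing the
Worst-Case Error of Numerical Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rounding error made in summing a multiset $X$ of $n$ numbers depends
on the order of the additions. Let $E^*_n$ be the least worst-case error
of any order. For $X$ with both signs, Kao and Wang showed that attaining
$E^*_n$ is NP-hard, and they found an order with worst-case error at most
$2(\lceil\log(n-1)\rceil+1)E^*_n$.\footnote{Logarithms are binary
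throughout.} To our knowledge, no better ratio was known in polynomial
time. We give a deterministic algorithm that, for every $X$ and every
$\epsilon>0$, finds an order with worst-case error at most
$(1+\epsilon)E^*_n$ in $n^{(1/\epsilon)^{O(1)}}$ time. We also give
evidence that the exponent must grow polynomially with $1/\epsilon$. A
scheme whose exponent is $O((1/\epsilon)^a)$ with $a<1$, even at the price
of a factor $2^{(1/\epsilon)^{O(1)}}$, would decide 3SAT with $N$ clauses
in $2^{O(N^b)}$ time for some $b<1$.
\end{abstract}

\section{Introduction}\label{s:intro}
The accuracy of a floating-point sum depends on how its terms are grouped
\cite{Hig93}. We study the problem of finding a best grouping for the sum
$S_n$ of a given multiset $X=\{x_1,\ldots,x_n\}$ of nonzero numbers, which
may have both signs.

We use the formulation of Kao and Wang \cite{KW}. A grouping is an {\em
addition tree} over $X$, i.e., a binary tree whose leaves are the members
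of $X$ and in which each internal node is the sum of its two children.
Rounding multiplies the internal node $I_i$ by a factor $1+\delta_i$ with
$|\delta_i|\le\alpha$, where $\alpha$ is the unit roundoff. To first order
in $\alpha$, the computed sum is off by $\sum_i I_i\delta_i$. This leads
to the following definitions:
\begin{itemize}
\item A tree $T$ has {\em cost} $C(T)=\sum_i|I_i|$ and {\em worst-case
error} $E(T)=\alpha C(T)$.
\item $C^*(Y)$ is the least cost of a tree over a multiset $Y$, and
$E^*_n=\alpha C^*(X)$.
\end{itemize}
The inputs are rationals written in binary, and $n\ge2$. Trees are
constructed in exact arithmetic. Time bounds stated in terms of $n$ omit a
factor polynomial in the input length. We also need some notation:
\begin{itemize}
\item $\|\cdot\|$ is the $\ell_1$ norm. A function $f$ is extended to
multisets by $f(Y)=\sum_{y\in Y}f(y)$; in particular,
$\|Y\|=\sum_{y\in Y}\|y\|$.
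\item A {\em pairing} $M$ of $X$ is a set of disjoint pairs, each
consisting of a positive and a negative member of $X$. The {\em position}
of $x$ is $|x|$. The {\em length} of a pair $(x,x')$ is $|x+x'|$, which is
the distance between the two positions.
\item $\Pi_M$ is the total length of the pairs of $M$, and $X_M$ is the
multiset obtained from $X$ by replacing each pair with its sum.
\end{itemize}

If all $x_i$ have one sign, a Huffman tree is optimal. For general $X$,
Kao and Wang \cite{KW} proved NP-hardness and obtained the ratio
$2(\lceil\log(n-1)\rceil+1)$, in linear time after sorting. We know of no
later improvement of this ratio, even in polynomial time. More recent work
concerns probabilistic error models \cite{HI,Sao} and the hardness of the
variant that allows only sequential summation \cite{DN}.

In \S\ref{s:hard}, we limit what an approximation scheme can be expected
to achieve. We show that a scheme whose running time has an exponent
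$O((1/\epsilon)^a)$ with $a<1$, and is otherwise singly exponential in a
power of $1/\epsilon$, would give an unexpectedly fast algorithm for 3SAT.
In \S\ref{s:ptas}, we prove our main result, Theorem~\ref{t:main}: for
arbitrary $X$, a tree with $E(T)\le(1+\epsilon)E^*_n$ can be computed
deterministically in $n^{(1/\epsilon)^{O(1)}}$ time. The exponent is
large, and the scheme is not meant for practical use. Whether a constant
ratio is attainable in linear time after sorting remains open.

Our starting point is the lower bound of Kao and Wang in
Fact~\ref{f:kw}. We also use the shifting technique \cite{Baker,HM}, the
method of conditional expectations \cite{Rag}, and the rounding of
fractional matchings by cutting alternating paths \cite{AFK,Bansal,GRSZ}.
The sketch in \S\ref{s:sketch} adapts the quantile sketch of Karnin, Lang,
and Liberty \cite{KLL}. We use it as the state of a stochastic dynamic
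program; see \cite{BLR} for a different way to impose side constraints on
dynamic programs.

\section{A much faster scheme would speed up 3SAT}\label{s:hard}
We begin with a lower bound on cost that is also used in \S\ref{s:ptas}.

\begin{fact}\label{f:kw}
Let $T$ be a tree over a multiset $Y$ with at least two members. Let $M$
consist of the pairs of sibling leaves of $T$ with opposite signs. Then
$\|Y_M\|\le2C(T)$ and $C(T)\ge\Pi_M+C^*(Y_M)$.
\end{fact}

The first inequality is \cite[Lemma 3.1]{KW}, whose proof is unaffected by
zeros in $Y$. The second follows by contracting the pairs. If $f$ is odd
and $1$-Lipschitz, then $|f(y)+f(y')|\le|y+y'|$ and $|f(y)|\le|y|$. Hence,
\begin{equation}\label{e:dual}
f(Y)\le2C^*(Y).
\end{equation}

The next fact combines the quasilinear PCP theorem \cite{Dinur} with the
reduction to bounded occurrences \cite{PY}.

\begin{fact}\label{f:pcp}
There are constants $B,\rho_0>0$ and a polynomial-time map that takes a
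3CNF formula with $N_0$ clauses to one with $N_0\log^{O(1)}N_0$ clauses in
which each variable occurs at most $B$ times. Satisfiable formulas go to
satisfiable formulas. Unsatisfiable ones go to formulas in which every
assignment falsifies at least a $\rho_0$ fraction of the clauses.
\end{fact}

For constants $k$ and $\rho>0$, consider the following promise problem.

{\sc GAP COVER (GC)}

{\em Instance:} A family $\mathcal F$ of $k$-element subsets of
$\{1,\ldots,N\}$ such that $q=N/k$ is an integer and each element $u$ lies
in $d_u$ sets, where $1\le d_u\le8$.

{\em Question:} Does some subfamily cover every element exactly once (a
{\em positive} instance), or does every subfamily cover at least $\rho N$
elements a number of times other than one (a {\em negative} instance)?

\begin{lemma}\label{l:gc}
For suitable $k$ and $\rho$, {\rm 3SAT} with $N_0$ clauses reduces in
polynomial time to {\rm GC} with $N=N_0\log^{O(1)}N_0$.
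\end{lemma}

\begin{proof}
Apply Fact~\ref{f:pcp} and let $k=B+3$. Each occurrence of a variable $x$
in a clause $c$ gets two elements $(x,c,0)$ and $(x,c,1)$. Each variable
or clause involved in $o$ occurrences gets $k-o$ private elements. For a
variable $x$ and a bit $b$, form the set containing the private elements
of $x$ and all $(x,c,1-b)$. For a clause $c$ and a satisfying assignment
$\beta$ of its variables, form the set containing the private elements of
$c$ and all $(x,c,\beta(x))$.

A satisfying assignment yields an exact cover. Conversely, a subfamily
assigns a bit to each variable whose private elements it covers exactly
once. Assign the other variables arbitrarily. A clause is satisfied if all
elements belonging to it, to its variables, and to its occurrences are
covered exactly once. Each element affects at most $B$ clauses, and $N$ is
linear in the number of clauses.
\end{proof}

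Given an instance of GC and an integer $r$ with $1\le r\le N$, write
\[
H=2k;\quad t_1=N;\quad t_{u+1}=\lceil(1+1/r)t_u\rceil;\quad
g_u=\frac1{2t_u}.
\]
Since $t_{u+1}+r\le(1+1/r)(t_u+r)$, we have $t_u\le2Ne^{N/r}$.

Our multiset $X$ consists of {\em blocks}. For each $A\in\mathcal F$, cut
an interval of length $k$ into unit intervals, one for each $u\in A$. Cut
the unit interval of $u$ into $2t_u$ {\em gaps} of length $g_u$. Let
$z_0<\cdots<z_{2j}$ be the endpoints of the gaps, and let
$z_{2j+1}=z_{2j}$. The block of $A$ contains the {\em inner} numbers
$(-1)^iz_i$ for $0\le i\le2j+1$ and the two {\em anchors} $-(z_0-H)$ and
$z_{2j}+H$. It has two {\em canonical} pairings:
\begin{itemize}
\item The {\em on} pairing takes consecutive numbers, starting from the
left anchor. Its sums are $H$ twice and $t_u$ copies of $g_u$ for each
$u\in A$. Its total length is $2H+k/2$.
\item The {\em off} pairing joins the two anchors and takes consecutive
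inner numbers, starting from $z_0$. Its sums are $2H+k$, $0$, and $t_u$
copies of $-g_u$ for each $u\in A$. Its total length is $2H+3k/2$.
\end{itemize}
Let $Y_0$ consist of $2q$ copies of $H$, $|\mathcal F|-q$ copies of
$2H+k$, and, for each $u$, $t_u$ copies of $g_u$ and $(d_u-1)t_u$ copies
of $-g_u$. For each $y\in Y_0$, add a block of two numbers with opposite
signs and sum $-y$. Let $K=2\|Y_0\|=O(N)$. Place the blocks so that their
positions are more than $4K$ away from $0$ and from those of other blocks.
The resulting $X$ has encoding length $2^{O(N/r)}N^{O(1)}$.

Let $M$ be a pairing that pairs every number within its block. Call $A$
{\em selected} if its anchors are not paired with each other. Let $M_0$ be
the pairing that is on in the selected blocks, is off in the other blocks
of sets, and agrees with $M$ in the two-number blocks. Let
$\Delta=\Pi_M-\Pi_{M_0}$.

\begin{lemma}\label{l:canon}
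$\Delta\ge0$. Moreover, the pairs of inner numbers that belong to exactly
one of $M$ and $M_0$ have total length at most $3\Delta+8$.
\end{lemma}

\begin{proof}
Consider a selected block. Call a pair {\em wrong} if its sum is negative,
and let $\nu$ be the total length of the wrong pairs of $M$. As $M_0$ has
no wrong pair and the sum of the block is fixed, the block contributes
$2\nu$ to $\Delta$.

The number of pairs with positive sum that span a given gap, minus the
number of wrong pairs that span it, is the same for $M$ and $M_0$. Take a
pair of $M_0$ whose gap is neither first nor last in its unit interval.
The two adjacent gaps have the same length as this gap and are not spanned
by $M_0$. If no wrong pair spans either of them, then no pair of $M$ spans
either of them, and our pair belongs to $M$. Each gap is adjacent to at
most two others. Hence, the inner pairs of $M_0-M$ have total length at
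most $2\nu+k/(2N)$. The anchor pairs of $M$ are at least as long as those
of $M_0$, so the inner pairs of $M-M_0$ have total length at most
$4\nu+k/(2N)$.

For an unselected block, remove the anchors and reverse the signs; the
same argument applies. Summing over the blocks and using
$k|\mathcal F|\le8N$ gives the lemma.
\end{proof}

\begin{lemma}\label{l:gap}
There is a constant $c>0$ such that the following holds for large $N$. If
the instance of {\rm GC} is positive, then $C^*(X)\le K$. If it is
negative, then $C^*(X)\ge(1+c/r)K$.
\end{lemma}

\begin{proof}
Given an exact cover, use the on pairing for its sets and the off pairing
for the others. The pairs of all blocks have total length $K$, and their
nonzero sums form $Y_0\cup(-Y_0)$. These can be added at no further cost.

Now let the instance be negative, and let $T$ be a tree with $C(T)\le2K$.
Take $M$ from Fact~\ref{f:kw}. Since $\|X_M\|\le4K$, every number is
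paired within its block. Suppose that $q'$ sets are selected and that
$c_u$ of them contain $u$. Then $\Pi_{M_0}=K+k(q-q')$. Define an odd
function $f$ by setting, for $y\ge0$,
\[
f(y)=\sgn(q-q')\max\{0,y-H-k\}
+\sum_u\sgn(c_u-1)\max\Bigl\{0,\frac{g_u}{4r}-|y-g_u|\Bigr\}.
\]
Since $g_u\ge(1+1/r)g_{u+1}$, the terms have disjoint supports. Thus $f$
is $1$-Lipschitz, and $|f(y)|\le|y|/(3r)$ for $|y|\le H+k$.

In $X_{M_0}$, the copies of $g_u$ outnumber those of $-g_u$ by
$2t_u(c_u-1)$. The corresponding excess for $2H+k$ is $q-q'$. Therefore,
\[
f(X_{M_0})=H|q-q'|+\sum_u\frac{|c_u-1|}{4r}\ge H|q-q'|+\frac{\rho N}{4r}.
\]
The anchor pairs of a selected block have sums in $[H,H+k]$, where $f$
vanishes. So by Lemma~\ref{l:canon},
$f(X_M)\ge f(X_{M_0})-(3\Delta+8)/(3r)$. By Fact~\ref{f:kw},
(\ref{e:dual}), and $H=2k$,
\[
C(T)\ge K+k(q-q')+\Delta+\frac{f(X_M)}2\ge K+\frac{\rho N}{8r}-\frac4{3r}.
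\]
The lemma follows since $K=O(N)$.
\end{proof}

\begin{theorem}\label{t:hard}
Suppose that an algorithm, given $\epsilon$ and an input $X$ of length
$L$, finds a tree with $E(T)\le(1+\epsilon)E^*_n$ in time
$2^{(1/\epsilon)^{O(1)}}L^{O((1/\epsilon)^a)}$, where $0\le a<1$. Then for
some $b<1$, {\rm 3SAT} with $N_0$ clauses is decidable in $2^{O(N_0^b)}$
time.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:gap}, running the algorithm with $\epsilon=c/(2r)$ solves
GC. The logarithm of the total time is $O(r^{c'}+r^a(N/r+\log N))$ for
some constant $c'\ge1$. For $r=\lceil N^{1/(2c')}\rceil$, this is
$O(N^{b'})$ with $b'<1$. Now apply Lemma~\ref{l:gc}.
\end{proof}

Taking $r=N$ shows that there is no fully polynomial scheme unless
P${}={}$NP; this also follows from the reduction in \cite{KW}. Taking $r$
constant shows that a scheme with running time $F(\epsilon)L^{O(1)}$, for
any function $F$, would solve GC in $2^{O(\beta N)}$ time for every
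$\beta>0$. We do not regard this last consequence as evidence of
impossibility, since refutations of the exponential time hypothesis have
been announced \cite{MP,OpenAI}. We are not aware of any 3SAT algorithm
with the much smaller running time in Theorem~\ref{t:hard}.

\section{An approximation scheme for general $X$}\label{s:ptas}
By Fact~\ref{f:kw}, an optimal tree first adds the pairs of some pairing
$M^*$, after which the remaining numbers have norm at most $2C^*(X)$. We
treat the two stages separately. After some preparation in \S\ref{s:net},
we show in \S\ref{s:light} how to carry out the second stage from any
multiset that is close to $X_{M^*}$ in a suitable sense. In
\S\S\ref{s:sketch} and \ref{s:pairs}, we list polynomially many pairings,
one of which yields such a multiset. The parts are assembled in
\S\ref{s:main}.

\subsection{Networks and multisets with sum zero}\label{s:net}
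Let $Y$ have sum $0$. A {\em network} over $Y$ is a connected multigraph
of maximum degree at most three, together with a flow. Each $y\in Y$ has a
{\em terminal} of degree one that supplies $y$ units, and the flow is
conserved at every other vertex. One nonterminal of degree at most two is
the {\em root}. The {\em cost} is the total absolute flow on the edges
that are not incident with terminals. Unlike a tree, a network can split a
number into arbitrary parts. The next lemma shows that this freedom never
lowers the optimal cost.

\begin{lemma}\label{l:net}
A network over $Y$ can be converted in polynomial time into an addition
tree over $Y$ of no greater cost.
\end{lemma}

\begin{proof}
A cycle avoids the terminals. Orient it, and subtract from each of its
flows a median of these flows. This preserves conservation, does not
increase the cost, and makes some edge of the cycle carry $0$. Delete that
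edge, and repeat until a tree remains.

Seen from the root, every vertex now has at most two children, and the
flow above a vertex is the sum of the terminals below it. Delete the
subtrees without terminals and suppress the vertices with one child. Each
remaining internal node either is the root, with value $0$, or is paid for
by the edge above it.
\end{proof}

\begin{lemma}\label{l:zero}
Let $n\ge3$ and $X'=X\cup\{-S_n\}$.
\begin{enumerate}
\item $C^*(X')\le(1+\frac1{n-2})(C^*(X)-|S_n|)$.
\item A tree $T'$ over $X'$ can be converted in polynomial time into a
tree over $X$ of cost at most $C(T')+|S_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1. Attach a terminal $-S_n$ to the root of an optimal tree over
$X$. The $n-2$ edges between internal nodes carry a total absolute flow of
$C^*(X)-|S_n|$. Subdivide the lightest of them with a new root, and apply
Lemma~\ref{l:net}.

Statement 2. Root $T'$ at the neighbor of the leaf $-S_n$, delete that
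leaf, and suppress the old root. The new root has value $S_n$. Every other
internal node lies just below its own edge between internal nodes of $T'$.
Since $X'$ has sum $0$, the absolute flow on that edge is unchanged.
\end{proof}

For real $x$, let $\psi(x)$ be the sequence with entries
\[
\psi_k(x)=\sgn(x)\min\{|x|,2^{-k}\},\quad k=0,1,2,\ldots.
\]
For $x\ge0$, let $h(x)=\|\psi(x)\|$. The function $h$ is nondecreasing and
subadditive. It satisfies $h(2^{-k})=(k+2)2^{-k}$, $h(x)\ge x$ for
$x\le1$, and $h(x)=2$ for $x\ge1$. Also,
\begin{equation}\label{e:psi}
\|\psi(x)-\psi(x')\|\le2h(|x-x'|).
\end{equation}
The sequence $\psi(Z)$ measures how far the members of $Z$ are from
canceling at each scale.

\begin{lemma}\label{l:bus}
If $Z$ has sum $0$ and all $|z|\le1$, then a tree over $Z$ of cost at most
$10\|Z\|+4\|\psi(Z)\|$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We maintain a pool, which initially holds the sum of the zeros of $Z$, if
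there are any. Let $t$ run through the powers of two, from below the least
nonzero $|z|$ up to $1$. In stage $t$, put every $z$ with $t/2<|z|\le t$
into the pool. Then, as long as two members have a sum of absolute value
at most $t$, replace them with their sum.

Let $F(t)=\sum_{|z|\le t}z$. After stage $t$, all members of the pool have
the same sign, their sum is $F(t)$, and at most one has absolute value at
most $t/2$. So the pool has at most $1+2|F(t)|/t$ members; in particular,
one remains at the end. If $j$ numbers enter in stage $t$, that stage
makes at most $j+4|F(t/2)|/t$ additions, each of cost at most $t$. Hence,
the total cost is at most $2\|Z\|+4\sum_{k\ge0}|F(2^{-k})|$. Finally,
\[
\sum_{k\ge0}|F(2^{-k})-\psi_k(Z)|\le\sum_{z\in Z}\ \sum_{k:\,2^{-k}<|z|}
2^{-k}\le2\|Z\|.
\]
This gives the stated bound.
\end{proof}

\subsection{Additive approximation for multisets of small norm}
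\label{s:light}
Let $Y$ and $Y'$ be multisets of numbers, or of triples of numbers. Pad
both with zeros and choose a bijection between them. Let $d(Y,Y')$ be the
least total $\ell_1$ distance between corresponding members that can be
obtained in this way. This distance ignores zeros, satisfies the triangle
inequality, and is computable by solving an assignment problem. Two
multisets of numbers are {\em $\delta$-close} if
\[
d(Y,Y')\le\delta\quad\mbox{and}\quad\|\psi(Y)-\psi(Y')\|\le\delta.
\]
Fix a power of two $D\ge2$, and let $\delta=D^{-5}$.

\begin{lemma}\label{l:templates}
In $n^{D^{O(1)}}$ time, one can list multisets of triples, called {\em
templates}, such that every multiset $G$ of at most $2n$ triples with
$\|G\|\le1$ is within distance $\delta$ of a template.
\end{lemma}

\begin{proof}
Let $\beta=\delta/16$. We simplify $G$ in three steps. First, discard the
triples whose entries are all at most $\beta/n$ in absolute value. This
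moves $G$ by at most $6\beta$. Second, give a triple {\em weight} $2^{-k}$
if its largest absolute entry lies in $(2^{-k-1},2^{-k}]$, and round its
entries toward $0$ to multiples of $\beta2^{-k}$. The total weight is at
most $2$, so this moves $G$ by at most $6\beta$.

Classified by weight and rounded value, the triples fall into
$p=O(\beta^{-3}\log(n/\beta))$ possible classes. Let $\mu$ be the largest
power of two that is at most $\beta/p$. Third, discard triples so that the
total weight of each class is rounded down to a multiple of $\mu$. This is
possible because all weights are powers of two, and it moves $G$ by at
most $3p\mu\le3\beta$.

The result is described by $p$ nonnegative integers with sum at most
$4p/\beta$. There are $(1/\beta)^{O(p)}=n^{D^{O(1)}}$ such descriptions,
and each has $O(n/\beta)$ triples.
\end{proof}

A multiset $G$ of triples $(a,b,c)$ describes one round of additions, in
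which $a$ is added to $b$ while $c$ waits. Let $\inn(G)$ be the multiset
of all entries, and let $\out(G)$ consist of all the numbers $a+b$ and
$c$. Write
\[
C(G)=\sum_{(a,b,c)\in G}|a+b|;\quad
\Gamma(G)=\psi(\inn(G))-\psi(\out(G)).
\]
If $d(G,G')\le\theta$, then the inputs, the outputs, and the costs of $G$
and $G'$ are also within $\theta$ of each other.

\begin{lemma}\label{l:gamma}
If $d(G,G')\le\theta$, then
$\|\Gamma(G)-\Gamma(G')\|\le12\sqrt{\theta(\|G\|+\theta)}$.
\end{lemma}

\begin{proof}
A triple $(a,b,c)$ contributes $\psi(a)+\psi(b)-\psi(a+b)$ to $\Gamma$.
Suppose that its partner in $G'$ is at distance $\theta_0$, and let
$\mu=|a|+|b|+\theta_0$. If $2^{-k}\ge\mu$, both contributions vanish in
entry $k$. Otherwise, they differ there by at most
$\min\{2\theta_0,6\cdot2^{-k}\}\le\sqrt{12\theta_02^{-k}}$. The sum over
$k$ is at most $12\sqrt{\theta_0\mu}$. Now sum over the triples and use
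the Cauchy--Schwarz inequality.
\end{proof}

To {\em apply} a template $\hat G$ to a multiset $P$ of numbers, pad both
with zeros, and replace the entries of $\hat G$ with the members of $P$
according to an optimal bijection. This gives a round $G'$ with
$\inn(G')=P$ up to zeros and $d(G',\hat G)\le d(P,\inn(\hat G))$. We then
perform the additions of $G'$, skipping those that involve a padding zero.

The following algorithm takes a multiset $Y$ with sum $0$ and at most $n$
members.

\begin{algorithm}\label{a:light}
Perform these steps for every sequence of templates
$\hat G_0,\ldots,\hat G_D$, and return the cheapest tree found (an
arbitrary tree if none is found).
\begin{enumerate}
\item Let $\hat Q$ consist of the nonzero entries of $\hat G_0$, and let
$P'_0=Y\cup\hat Q$.
\item For $i=1,\ldots,D$, apply $\hat G_i$ to $P'_{i-1}$, obtaining a
round $G'_i$ with output $P'_i$. The additions form a forest with leaves
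$Y\cup\hat Q$ and roots $P'_D$.
\item Let $Z=P'_D\cup(-\hat Q)$, which has sum $0$. If some $|z|>1$,
abandon this sequence. Otherwise, build a tree $T_Z$ over $Z$ by
Lemma~\ref{l:bus}.
\item Identify each root of the forest with its copy among the leaves of
$T_Z$. Identify each leaf $q\in\hat Q$ of the forest with the leaf $-q$ of
$T_Z$. Convert the resulting network into a tree by Lemma~\ref{l:net}.
\end{enumerate}
\end{algorithm}

In Step 4, every edge of the forest and of $T_Z$ carries the value of its
lower end upward. Flow is conserved at each $q\in\hat Q$, which sends $q$
along one edge and $-q$ along the other. So we do obtain a network over
$Y$, rooted at the root of $T_Z$. Its cost is at most
\begin{equation}\label{e:netcost}
\sum_{i=1}^DC(G'_i)+C(T_Z)+2\|Z\|.
\end{equation}

\begin{theorem}\label{t:light}
Algorithm~\ref{a:light} takes $n^{D^{O(1)}}$ time. Suppose that $Y$ is
$D^{-5}$-close to a multiset $Y^*$ that has sum $0$, at most $n$ members,
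$\|Y^*\|\le1/2$, and $C^*(Y^*)\le1/2$. Then the algorithm returns a tree
over $Y$ of cost at most $C^*(Y^*)+O(1/D)$.
\end{theorem}

\begin{proof}
The time bound follows from Lemma~\ref{l:templates}. Take an optimal tree
over $Y^*$, and classify its nonroot internal nodes by depth modulo $D$.
The values in some class form a multiset $Q$ with $\|Q\|\le1/(2D)$. Split
each node of this class into a root and a leaf. This gives a forest of
height at most $D$ with leaves $P_0=Y^*\cup Q$ and roots $P_D=Q\cup\{0\}$.

Let round $G_i$ evaluate the nodes of height $i$, using a triple $(a,b,0)$
for each addition and $(0,0,c)$ for each waiting number. Let $P_i$ be its
output. Each $G_i$ has at most $2n$ triples and norm at most
$\|P_0\|\le1$. Moreover,
\[
\sum_iC(G_i)=C^*(Y^*);\quad
\sum_i\Gamma(G_i)=\psi(P_0)-\psi(P_D)=\psi(Y^*).
\]

Consider the sequence of templates with $d(\hat Q,Q)\le\delta$ and
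$d(\hat G_i,G_i)\le\delta$ for $i\ge1$. Then $d(P'_0,P_0)\le2\delta$, and
\[
d(P'_i,P_i)\le d(G'_i,G_i)\le d(P'_{i-1},\inn(\hat G_i))+\delta
\le d(P'_{i-1},P_{i-1})+2\delta.
\]
Thus $d(G'_i,G_i)\le4D\delta$ for all $i$. Consequently,
$\sum_iC(G'_i)\le C^*(Y^*)+4D^2\delta$ and
$\|Z\|\le2\|Q\|+5D\delta\le2/D$. In particular, the sequence is not
abandoned. Since $\psi$ is odd,
\[
\psi(Z)=\psi(P'_D)-\psi(\hat Q)=\psi(Y)-\sum_i\Gamma(G'_i)
=\psi(Y)-\psi(Y^*)+\sum_i\bigl(\Gamma(G_i)-\Gamma(G'_i)\bigr).
\]
By Lemma~\ref{l:gamma}, $\|\psi(Z)\|\le\delta+12D\sqrt{8D\delta}=O(1/D)$.
So $C(T_Z)=O(1/D)$ by Lemma~\ref{l:bus}, and (\ref{e:netcost}) gives the
theorem.
\end{proof}

\subsection{Dynamic programming over a random sketch}\label{s:sketch}
To choose a pairing, we will have to control $m=\Theta(\log n)$ sums at
once, for fixed $\epsilon$. Storing each of them accurately enough would
give superpolynomially many states. This section shows how to manage with
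$O(m)$ bits in total.

An {\em array} is a real $4\times m$ matrix, where $m\ge2$. Let $\sigma v$
be the array of prefix sums along the rows of $v$, and let $\|\cdot\|_2$
be the Euclidean norm. Then
\[
\|v\|\le2\|\sigma v\|;\quad\|\sigma v\|\le m\|v\|;\quad
\|\sigma v\|\le2\sqrt m\,\|\sigma v\|_2.
\]
A {\em choice graph} is a directed acyclic multigraph with a source and a
sink, in which every vertex can reach the sink. Each arc $e$ carries a
finite nonempty set $V_e$ of nonnegative arrays of norm at most $U$. Their
entries have a common denominator of polynomial length, and a linear
function can be minimized over $V_e$ in polynomial time. A {\em route} is
a path from the source to the sink together with a point of the convex
hull of $V_e$ for each of its arcs $e$. Its {\em total} is the sum of
these points.

\begin{theorem}\label{t:sketch}
Let $0<\gamma\le1/2$. One can deterministically compute a list of routes
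with the following property: for every route whose total $v^*$ has
$\|v^*\|\le1$, some listed route has a total $v$ with
$\|\sigma(v-v^*)\|\le\gamma$. The time is $(1/\gamma)^{O(m)}$ times a
polynomial in $U$ and the size of the input. The points of the listed
routes are given as averages of members of the sets $V_e$.
\end{theorem}

\begin{proof}
Write
\[
w_0=\frac{\gamma^2}{144m};\quad I=\lceil\log m\rceil;\quad
w_i=2^{-i}w_0;\quad R=\lceil U/w_I\rceil.
\]

{\it The sketch.} A {\em sketch} is a collection of tokens placed in the
cells of an array. A token has a level $i\in\{0,\ldots,I\}$ and weight
$w_i$. Let $s$ be the array of the total weights in the cells. For each
$i\ge1$, divide every row into intervals of $i^2$ cells, the last of which
may be shorter. Whenever two tokens of level $i\ge1$ lie in one such
interval, we {\em merge} them: they are replaced with one token of level
$i-1$, placed in the cell of one of the two as decided by a fair coin. The
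change of $s$ in a merge has mean $0$, and its image under $\sigma$ has
squared Euclidean norm at most $i^2w_i^2$.

When no merge is pending, the number of sketches of total weight at most
$11$ is at most
\[
\binom{4m+\lfloor11/w_0\rfloor}{4m}\prod_{i=1}^I
(i^2+1)^{4\lceil m/i^2\rceil}=(1/\gamma)^{O(m)},
\]
since $\sum_ii^{-2}\log(i^2+1)$ converges.

{\it The game.} A {\em target} is a nonnegative array $t$ with $\|t\|\le1$
whose entries are multiples of $w_0$. There are $(1/\gamma)^{O(m)}$
targets. For each of them, consider the following one-player game.

The player starts at the source with an empty sketch and walks to the
sink, spending $R$ steps on each arc $e$ that she chooses. In each step
she picks a point $v$ of the convex hull of $V_e$. At most one token of
level $I$ is then inserted, cell $c$ being chosen with probability
$v_c/(Rw_I)$, and all resulting merges are made. Let $\xi$ be the change
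of $s$ in the step; thus $\Ex\xi=v/R$. The player pays
$\|\sigma\xi\|_2^2$. At the sink she pays $\|\sigma(s-t)\|_2^2$. If the
total weight ever exceeds $11$, the game is instead {\em aborted} with a
final payment of $11w_0$.

Let $F$ be the least expected future payment, as a function of the
player's location and sketch. We compute $F$ by backward induction. A step
has $O(m2^I)=O(m^2)$ outcomes, whose probabilities are affine in $v$. So
an optimal $v\in V_e$ is found by one linear minimization. Each step of
the induction adds only polynomially many bits to a common denominator.

{\it A good target.} Given a route with total $v^*$ as in the theorem,
round the prefix sums of $v^*$ down to multiples of $w_0$. This defines a
target $t$ with $\|\sigma(t-v^*)\|_2^2\le4mw_0^2\le w_0$. Let the player
follow the route, always picking its point on the current arc, and ignore
abortion for the moment. The final weight $W$ has mean $\|v^*\|\le1$, and
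there are at most $W/(2w_i)$ merges at level $i$. Since each merge has
conditional mean $0$, the expected payment for all the steps is at most
\[
\frac{\Ex W}{w_I}\,mw_I^2+\sum_{i\ge1}\frac{\Ex W}{2w_i}\,i^2w_i^2
\le w_0+3w_0.
\]
The differences $\xi-v/R$ are martingale differences. So the final $s$ has
mean $v^*$, and $\Ex\|\sigma(s-v^*)\|_2^2\le4w_0$. The expected payment at
the sink is therefore at most $5w_0$. By Markov's inequality, abortion has
probability at most $1/11$, and it adds at most $w_0$ in expectation.
Hence, $F\le10w_0$ at the start.

{\it Removing the randomness.} For every target with $F\le10w_0$ at the
start, we play optimally but choose the outcomes ourselves. Let $y$ be the
sum of the arrays $v/R$ picked so far, and let
\[
\Phi=F+\|\sigma(s-y)\|_2^2.
\]
In a step, the second term grows in expectation by
$\Ex\|\sigma(\xi-v/R)\|_2^2\le\Ex\|\sigma\xi\|_2^2$. The first term
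decreases in expectation by exactly $\Ex\|\sigma\xi\|_2^2$. So some
outcome does not increase $\Phi$, and we choose it.

Then $\Phi\le10w_0$ throughout, and the game is never aborted. At the
sink, $y$ is the total of a route, which we list. It satisfies
$\|\sigma(s-t)\|_2^2+\|\sigma(s-y)\|_2^2\le10w_0$. For the good target,
$\|\sigma(y-v^*)\|_2\le\sqrt{20w_0}+\sqrt{w_0}\le6\sqrt{w_0}$. Thus
$\|\sigma(y-v^*)\|\le12\sqrt{mw_0}=\gamma$.
\end{proof}

\subsection{Choosing the pairs}\label{s:pairs}
Let $\gamma$ be a sufficiently small power of two. We first encode
closeness by arrays. Define a grid $0=g_0<g_1<\cdots<g_m=1$ as follows.
The point $g_1$ is the largest power of two that is at most $\gamma/n$.
Each interval $[2^{-k-1},2^{-k}]$ between $g_1$ and $1$ is cut into
$1/\gamma$ equal cells. Thus $m=\Theta(\gamma^{-1}\log(n/\gamma))$.

Let $\phi(y)$ be the array whose first row (if $y\ge0$) or second row (if
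$y<0$) has the entries $\min\{|y|,g_c\}-\min\{|y|,g_{c-1}\}$ for
$c=1,\ldots,m$. All its other entries are $0$. Then
$\|\phi(y)\|=\min\{|y|,1\}$ and $\|\phi(y)-\phi(y')\|\le|y-y'|$.

\begin{lemma}\label{l:phi}
Let $Y$ and $Y'$ have at most $n$ members each, and let $\|Y'\|\le1/2$. If
$\beta=\|\sigma(\phi(Y)-\phi(Y'))\|<1/4$, then $Y$ and $Y'$ are
$(2\beta+4\gamma)$-close.
\end{lemma}

\begin{proof}
Since $\|\phi(Y)\|\le1/2+2\beta<1$, we have $\|Y\|<1$. For $2^{-k}\ge
g_1$, the number $\psi_k(Y)$ is the difference between the two entries of
$\sigma\phi(Y)$ at the grid point $2^{-k}$. These $k$ contribute at most
$\beta$ to $\|\psi(Y)-\psi(Y')\|$. The other $k$ contribute at most
$2ng_1\le2\gamma$.

Let $N_Y(t)$ count the $y\in Y$ for which $t$ lies strictly between $0$
and $y$. Matching the members of each sign in order of decreasing absolute
value shows that $d(Y,Y')\le\int|N_Y-N_{Y'}|$. The entries of $\phi(Y)$
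are the integrals of $N_Y$ over the cells of the grid and their mirror
images. On such a cell $A$,
\[
\int_A|N_Y-N_{Y'}|\le\Bigl|\int_A(N_Y-N_{Y'})\Bigr|+|A|\,n_A,
\]
where $n_A$ counts the members of $Y\cup Y'$ inside $A$. The cell
containing $y$ has length at most $g_1+\gamma|y|$. Summing over the cells
gives $d(Y,Y')\le2\beta+4\gamma$.
\end{proof}

The next lemma will remove the convex combinations from a route. For edge
arrays $w(e)$ and edge values $x_e$, write $w(x)=\sum_ex_ew(e)$.

\begin{lemma}\label{l:round}
Consider a bipartite graph in which every nonperfect matching has an
augmenting path of at most three edges. Let its edges carry nonnegative
arrays with $\|w(e)\|\le\omega\le1$. Given a fractional perfect matching
$x$ with $\|w(x)\|\le2$, one can find in polynomial time a perfect
matching whose arrays sum to within $O(m\sqrt\omega)$ of $w(x)$.
\end{lemma}

\begin{proof}
Move $x$ to a vertex of the polytope of fractional perfect matchings with
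the same $w(x)$. Let $G_x$ be the graph formed by the edges with
$0<x_e<1$. The perturbations of $x$ on $G_x$ that preserve all vertex sums
form a space whose dimension is the cycle rank of $G_x$. So this rank is
at most $4m$. All degrees in $G_x$ are at least two. Hence, $G_x$ has at
most $4m$ components, and $\sum_u(\deg u-2)\le8m$. Its edges therefore
split into $O(m)$ {\em chains}, i.e., paths or closed paths whose interior
vertices have degree two.

The values along a chain alternate between some $\lambda\le1/2$ and
$1-\lambda$. Cut each chain into {\em pieces} whose edge norms sum to
between $\sqrt\omega$ and $2\sqrt\omega$; the last piece may be lighter.
Give each piece $b$ its own variable $\lambda_b\in[0,1]$ in place of
$\lambda$. Initially $\lambda_b=\lambda\le x_e$ for all $e$ in $b$, so
\[
\sum_b\lambda_b\le O(m)+\frac{\|w(x)\|}{\sqrt\omega}
=O(m+1/\sqrt\omega).
\]
Keeping $w(x)$ and $\sum_b\lambda_b$ fixed, move to a basic solution, in
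which at most $4m+1$ of the $\lambda_b$ are fractional. Set these to $0$.
This changes $w(x)$ by $O(m\sqrt\omega)$ and makes $x$ integral.

Every vertex now has exactly one chosen edge, except possibly the ends of
the chains and the ends of the pieces with $\lambda_b=1$. These vertices
have total degree $O(m+1/\sqrt\omega)$ in $G_x$. Delete the chosen edges
at them, and complete the remaining matching by short augmenting paths.
This alters $O(m+1/\sqrt\omega)$ edges, which changes the sum by
$O(m\sqrt\omega)$.
\end{proof}

We now construct a choice graph that scans $X$ by increasing position. Let
$\tau=2^{-J}$ be the largest power of two that is at most $m^{-8}$, and
let $\eta$ be the largest power of two that is at most $\gamma/J$. Note
that $J=\Theta(\log m)$ and $\log(1/\eta)=O(J)$.

Given a {\em shift} $\zeta$, cut the line of positions into the {\em
segments} $[\zeta+i\tau,\zeta+(i+1)\tau)$. Let $p_1<p_2<\cdots$ be the
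right ends of the nonempty segments. If a pair has its members in
different segments, we will represent the later member by a nearby number
$z$, called a {\em request}. A request $z$ is {\em admissible} at $p$ if,
for some $j\in\{0,\ldots,J\}$, $|z|$ is a multiple of $\eta2^{-j}$ in
$[p,p+2^{1-j}]$. A {\em state} at $p_i$ is a multiset of at most $1/\tau$
requests admissible at $p_i$. There are $O(J/\eta)$ admissible requests,
and hence $2^{O(J^3/\gamma)}=n^{(1/\gamma)^{O(1)}}$ states at each $p_i$.

The states are the vertices of the choice graph. The source is an empty
state before the first segment, and the sink is the empty state at the
last $p_i$. An arc from a state $A$ before segment $i$ to a state $A'$ at
$p_i$ specifies a common submultiset $A_0$ of $A$ and $A'$. It also
specifies how many positive and how many negative numbers of segment $i$
stay unpaired. The requests in $A-A_0$ are {\em closed}, and those in
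$A'-A_0$ are {\em opened}.

Each arc has a bipartite graph. Its vertices are the members of $X$ in
segment $i$, together with one {\em stub} for each opened request, each
closed request, and each number that is to stay unpaired. Let
$[y,\pi,\kappa]$ be the array $\phi(y)$ with $\pi$ and $\kappa$ placed in
the last cells of rows three and four. The edges and their arrays are as
follows:
\begin{enumerate}
\item Two numbers $x,x'$ of opposite signs are joined, with array
$[x+x',|x+x'|,0]$.
\item The stub of an opened request $z$ is joined to each $x$ of the
opposite sign, with array $[x+z,|x+z|,0]$.
\item A stub for an unpaired number is joined to each $x$ of the specified
sign, with array $[x,0,0]$.
\item The stub of a closed request $z$ is joined to each $x$ of the same
sign, with array $[0,0,h(|x-z|)]$.
\end{enumerate}
We keep the arc only if this graph has a perfect matching, and we delete
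the states that cannot reach the sink. The set $V_e$ consists of the array
sums of the perfect matchings. We may take $U=4n$, and linear minimization
over $V_e$ is an assignment problem.

A route is {\em integral} if it uses one perfect matching on each arc. An
integral route defines a pairing $M$: take the edges of type 1, and pair
the number that opens each request with the number that closes it. Equal
requests may be associated arbitrarily. Let $\hat Y$ consist of the values
$y$ of the edges of types 1--3. Let $\hat\Pi$ and $\hat\kappa$ be the sums
of all the values $\pi$ and $\kappa$. The total of the route is determined
by $\phi(\hat Y)$, $\hat\Pi$, and $\hat\kappa$. The multiset $X_M$ arises
from $\hat Y$ by replacing each $x+z$ with $x+x'$, where $x'$ closes $z$.
So by (\ref{e:psi}), if $\hat\kappa<2$, then
\begin{equation}\label{e:nominal}
X_M\mbox{ and }\hat Y\mbox{ are $2\hat\kappa$-close, and }
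|\Pi_M-\hat\Pi|\le\hat\kappa.
\end{equation}

\begin{lemma}\label{l:hidden}
Let $M^*$ be a pairing with $\|X_{M^*}\|\le1/4$. For some shift
$\zeta\in\{|x|:x\in X\}$, there is an integral route that defines $M^*$
and has $\hat\kappa=O(\gamma)$.
\end{lemma}

\begin{proof}
Say that a pair {\em crosses} if its members lie in different segments.
For a uniformly random shift, a pair of length $\ell$ crosses with
probability at most $\ell/\tau$. So for some shift, at most $1/\tau$ pairs
of $M^*$ cross. Increasing this shift until a boundary meets a position
does not change which pairs cross.

For a crossing pair of length $\ell$, let $j\le J$ be the largest integer
with $\ell\le2^{-j}$. Obtain its request $z$ from its later member by
rounding the position up to a multiple of $\eta2^{-j}$. Then $z$ is
admissible at every $p_i$ that separates the two members. So these
requests, with the pairs that do not cross and the unpaired numbers, form
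an integral route.

A crossing pair contributes at most $h(\eta2^{-j})=O(\eta J2^{-j})$ to
$\hat\kappa$. Since $2^{-j}\le2\ell+\tau$, the numbers $2^{-j}$ sum to at
most $2$ over the crossing pairs. Thus $\hat\kappa=O(\eta J)=O(\gamma)$.
\end{proof}

\begin{lemma}\label{l:integral}
A route with total $v$ and $\|v\|\le2$, given by averages of perfect
matchings, can be converted in polynomial time into an integral route with
total $v'$ such that $\|\sigma(v'-v)\|=O(\gamma)$.
\end{lemma}

\begin{proof}
The route is a fractional perfect matching in the disjoint union of the
graphs of its arcs. We check the hypotheses of Lemma~\ref{l:round}.

Take a nonperfect matching in the graph of one arc. Both sides have an
uncovered vertex. An uncovered number is adjacent to the whole other side.
If all numbers are covered, then there are uncovered stubs $u$ and $u'$
that need a positive and a negative number, respectively. A perfect
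matching exists, so there are at least as many positive numbers as stubs
needing one. Hence, some matched edge $(x,x')$ has type 1, with $x>0$, and
$u,x,x',u'$ is an augmenting path.

Next, subtract from the arrays of the edges at each stub their entrywise
minimum. This changes the sums of all fractional perfect matchings by the
same array. Positions in one segment differ by less than $\tau$, and $h$
is subadditive, so all entries now lie in $[0,h(\tau)]$. Thus
Lemma~\ref{l:round} applies with $\omega=4m\,h(\tau)=O(m^{-6})$. It gives
$\|\sigma(v'-v)\|\le m\cdot O(m\sqrt\omega)=O(1/m)=O(\gamma)$.
\end{proof}

\begin{algorithm}\label{a:pairs}
Perform these steps for every shift $\zeta\in\{|x|:x\in X\}$.
\begin{enumerate}
\item Build the choice graph, and compute the list of routes of
Theorem~\ref{t:sketch}.
\item Make each listed route whose total has norm at most $2$ integral by
Lemma~\ref{l:integral}, and output the pairing that it defines.
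\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:pairs}
Algorithm~\ref{a:pairs} takes $n^{(1/\gamma)^{O(1)}}$ time. For every
pairing $M^*$ with $\|X_{M^*}\|\le1/4$, it outputs a pairing $M$ such that
$X_M$ is $O(\gamma)$-close to $X_{M^*}$ and $\Pi_M\le\Pi_{M^*}+O(\gamma)$.
\end{theorem}

\begin{proof}
Both the size of the choice graph and the factor $(1/\gamma)^{O(m)}$ are
$n^{(1/\gamma)^{O(1)}}$, which gives the time bound.

Take the route of Lemma~\ref{l:hidden}, with data $\hat Y^*$, $\hat\Pi^*$,
$\hat\kappa^*$ and total $v^*$. Since $\hat\kappa^*=O(\gamma)$ and
$\gamma$ is small, we have $\|\hat Y^*\|\le1/4+\hat\kappa^*\le1/2$ and
$\|v^*\|\le1/2+3\hat\kappa^*\le1$. By Theorem~\ref{t:sketch} and
Lemma~\ref{l:integral}, the algorithm finds an integral route whose total
$v$ satisfies $\|\sigma(v-v^*)\|=O(\gamma)$.

Rows three and four show that this route has
$\hat\Pi\le\hat\Pi^*+O(\gamma)$ and $\hat\kappa=O(\gamma)$. By rows one
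and two and Lemma~\ref{l:phi}, its $\hat Y$ is $O(\gamma)$-close to
$\hat Y^*$. Now apply (\ref{e:nominal}) to both routes and use the
triangle inequality.
\end{proof}

\subsection{The scheme}\label{s:main}
Given $0<\epsilon\le1$, let $D=\Theta(1/\epsilon)$ be a sufficiently large
power of two. Let $\gamma=\Theta(D^{-5})$ be a power of two for which the
closeness guaranteed by Theorem~\ref{t:pairs} is at most $D^{-5}$.

\begin{algorithm}\label{a:main}
\begin{enumerate}
\item If $n<D+2$, compute an optimal tree by dynamic programming over the
subsets of $X$, and stop.
\item Let $X'=X\cup\{-S_n\}$ if $S_n\ne0$, and let $X'=X$ otherwise. Run
the algorithm of Kao and Wang \cite{KW} on $X'$. If its tree has cost $0$,
go to Step 5 with that tree.
\item Step 2 determines $C^*(X')$ within a factor $O(\log n)$. Perform
Step 4 for each scaling of $X'$ by a power of two that could put $C^*(X')$
in $(1/16,1/8]$.
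\item Run Algorithm~\ref{a:pairs} on $X'$. For each pairing $M$ that it
outputs, run Algorithm~\ref{a:light} on $X'_M$, and expand the pairs to
obtain a tree over $X'$.
\item Undo the scalings and take the cheapest tree over $X'$. If
$S_n\ne0$, convert it into a tree over $X$ by Lemma~\ref{l:zero}.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:main}
For every $X$ and every $0<\epsilon\le1$, Algorithm~\ref{a:main}
deterministically computes an addition tree $T$ over $X$ with
$E(T)\le(1+\epsilon)E^*_n$ in $n^{(1/\epsilon)^{O(1)}}$ time.
\end{theorem}

\begin{proof}
Step 1 takes $2^{O(D)}$ time. The time for the other steps follows from
Theorems~\ref{t:light} and \ref{t:pairs}, applied with $|X'|\le n+1$ in
place of $n$.

Assume that $n\ge D+2$ and $C^*(X')>0$, and consider the scaling with
$1/16<C^*(X')\le1/8$. Applied to an optimal tree, Fact~\ref{f:kw} gives a
pairing $M^*$ with
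\[
\|X'_{M^*}\|\le1/4;\quad\Pi_{M^*}+C^*(X'_{M^*})\le C^*(X').
\]
Let $M$ be the pairing provided by Theorem~\ref{t:pairs}. Both $X'_M$ and
$X'_{M^*}$ have sum $0$, and they are $D^{-5}$-close. By
Theorem~\ref{t:light}, Step 4 finds a tree over $X'$ of cost at most
\[
\Pi_M+C^*(X'_{M^*})+O(1/D)\le C^*(X')+O(1/D)=(1+O(1/D))\,C^*(X').
\]
This ratio does not depend on the scaling, and it also holds when
$C^*(X')=0$. By Lemma~\ref{l:zero},
\[
C(T)\le|S_n|+(1+O(1/D))(1+1/D)(C^*(X)-|S_n|)\le(1+\epsilon)\,C^*(X).
\]
Multiplying by $\alpha$ gives $E(T)\le(1+\epsilon)E^*_n$.
\end{proof}

\end{document}
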